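\documentclass[a4paper,10pt]{amsart}
\usepackage{amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lm}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{definition}{Definition}
\def\OO{\mathcal{O}}
\def\N{\mathcal{N}}
\def\C{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\CC{\mathcal{C}}
\def\Y{\mathcal{Y}}
\def\B{\mathcal{B}}
\def\End{\mathcal{E}nd\,}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}\ }

\begin{document}
\begin{abstract}
Let $N$ be a vector bundle on $\PP^1$ of rank $s-1\geq 2$ and degree $(s+1)d-2$, and let $u=h^1(\End N)$. We prove that, if $d\geq 100(u+s)$, the smooth rational curves of degree $d$ in $\PP^s$ with normal bundle $N$ form a non-empty irreducible family of the expected codimension $u$. The corresponding variety of immersions is a normal local complete intersection, and its closure consists of all the immersions whose normal bundle is a specialization of $N$. Thus the Eisenbud--Van de Ven conjecture, which is false in general, holds in every projective space in a range of codimensions that is linear in the degree. By examples of Coskun and Riedl, this range is optimal up to the constant.
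\end{abstract}
\title[Rational curves with given normal bundle]{Cuspidal degenerations and irreducibility of the varieties of rational curves with given normal bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
The immersions $f:\PP^1\to\PP^s$ of degree $d$ are stratified by the splitting type of the restricted tangent bundle, and also by the splitting type of the normal bundle $\N_f$. The strata of the first kind are irreducible of the expected codimension \cite{Ramella}. Alzati and Re \cite{AR1} parametrized them by vertices of projections of the rational normal curve, and left the normal bundle as the next problem to be studied.

In $\PP^3$ the strata of the second kind are also irreducible, of the expected codimension $h^1(\End\N_f)$, see \cite{GS}, \cite{EV1}, \cite{EV2}. The same statement in $\PP^s$ is referred to as a conjecture of Eisenbud and Van de Ven, see \cite[\S3.3]{CLV}. It is false: Alzati and Re \cite{AR2} found a reducible stratum in $\PP^8$, and Coskun and Riedl \cite{CR} found reducible strata, with components of excess dimension, for every $s\geq5$. In the positive direction, Sacchiero \cite{Sacchiero} determined the splitting types that occur, and Miret \cite{Miret} proved the conjecture when all the summands of $\N_f$ except the lowest one are balanced. The components and the dimensions of the strata are asked for in the recent survey \cite{CLV}.

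In this article we prove the conjecture, in every $\PP^s$ and with no condition on the shape of the splitting type, whenever
\[h^1(\End\N_f)\leq \frac{d}{100}-s.\]
In this range we also show that the strata are normal, that their general members are smooth curves, and that their closures are the expected unions of strata. This is Theorem \ref{thm:main3}, section 6. For fixed $s$ and large $d$ it covers a positive proportion of all the strata. The examples of \cite{CR} show that the bound cannot be replaced by $4d$.

The basic idea is to let the curves acquire cusps. Near a curve with a cusp, the limit of the normal bundle depends on the direction of approach, and it can be an \emph{arbitrary} elementary modification at the cusp. These free directions can be used to produce all the deformations of the bundle, and the strata that they define are easy to parametrize. The difficulty is to show that every component of a stratum, including a hypothetical one of excess dimension, specializes to cuspidal curves for which this works.

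In section 3 we construct a smooth space of limits of normal bundles. In section 4 we bound the splitting type of curves with many cusps outside a set of large codimension, see Theorem \ref{thm:main1}. In section 5 we deduce Theorem \ref{thm:main2}, which degenerates any projectively invariant family of small codimension to a good cuspidal curve. Section 6 contains the main result and section 7 some consequences.

Elementary modifications are a standard tool for normal bundles of nodal curves, see \cite{HH}, \cite{Ran}, \cite{ALY}. The use of Schubert conditions at ramification points in section 4 follows an idea of Eisenbud and Harris \cite{EH1}.

\section{Notations.}
We work over $\C$. Let $U\cong\C^2$, $\PP^1=\PP(U)$, $\OO=\OO_{\PP^1}$ and $R_d=S^dU^\ast=H^0\OO(d)$. We fix $s\geq3$ and set
\[r=s-1,\qquad A=R_d^{\,s+1},\qquad J=\OO(d-1)^2.\]
For $h\in R_d$ we denote by $j(h)\in H^0J$ the pair of its partial derivatives. By Euler's formula, $j(h)(p)$ is equivalent to the $1$-jet of $h$ at $p$. A prime denotes the derivative in an affine coordinate. By \emph{interpolation} we mean the fact that a form of degree $d$ can be prescribed arbitrarily along a divisor of degree at most $d+1$.

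Any $f=(f_0,\ldots,f_s)\in A$ gives a map $j(f):\OO^{s+1}\to J$, whose kernel we call $K_f$. A section of $K_f(\beta)$ is a \emph{relation of degree $\beta$}, that is, a vector $a\in R_\beta^{\,s+1}$ with $a\cdot f=a\cdot f'=0$. The map $j(f)$ is surjective exactly when $f$ defines an immersion of degree $d$. We denote by $M\subset A$ the open set of these $f$. For $f\in M$ one has $K_f=\N_f^\ast(d)$, see \cite{GS} or \cite[\S2]{CR}. This bundle has rank $r$ and degree $-(2d-2)$.

A bundle has \emph{type} $b=(b_1\leq\cdots\leq b_r)$ if it is isomorphic to $K_b=\bigoplus\OO(-b_i)$. We set
\[u(b)=h^1(\End K_b)=\sum_{i<k}\max(0,b_k-b_i-1).\]
The type is \emph{balanced} if $u(b)=0$. We write $a\preceq b$, and call $a$ a \emph{specialization} of $b$, if $a_1+\cdots+a_k\leq b_1+\cdots+b_k$ for all $k$, with equality for $k=r$. Given a family of bundles over a base $X$, we denote by $X(b)$ the locus of type $b$, and by $X(\preceq b)$ the closed locus of its specializations. In particular
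\[M(b)=\Big\{f\in M\ \Big|\ \N_f\cong\bigoplus\OO(d+b_i)\Big\}.\]
We will use the following known facts.

\begin{prop}\label{prop:known}
\begin{enumerate}
\item A bundle $K$ on $\PP^1$ has a semiuniversal deformation over a small neighbourhood $D$ of $0\in H^1(\End K)$. A family having $K$ as a fibre is locally induced by a holomorphic map $\kappa$ to $D$, whose differential at that point is the Kodaira--Spencer map.
\item Each $D(b)$ is empty or smooth of pure codimension $u(b)$, and its closure is $D(\preceq b)$. If $K$ has type $b$, then $D(\preceq b)=\{0\}$.
\item If $d\geq s$, $b_1\geq2$ and $\sum b_i=2d-2$, then $M(b)$ is not empty.
\end{enumerate}
\end{prop}
For (1) and (2) see \cite[Chapter 14]{EH2}. Statement (3) is Sacchiero's theorem \cite{Sacchiero}, see also \cite[\S2.3]{CR}.

Recall that, under a morphism from an irreducible variety to a smooth one, every component of the preimage of a subvariety of codimension $c$ has codimension at most $c$. In particular every component of $M(\preceq b)$ has codimension at most $u(b)$.

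Finally, a \emph{modification} of a bundle $E$ at finitely many distinct points is the subsheaf of the sections whose value at each of these points lies in a given hyperplane of the fibre.

\section{Curves with cusps and limits of normal bundles}
Let $A^\circ\subset A$ be the open set where the determinant of $j(f_0,f_1):\OO^2\to J$ has $2d-2$ distinct zeros $q_1,\ldots,q_{2d-2}$. Then $f_0$ and $f_1$ have no common zero, and the cokernel of $j(f_0,f_1)$ is $\bigoplus\C_{q_k}$. The class of $j(h)$ in the $k$-th summand is a linear form $\varepsilon_k(h)$, defined up to a scalar. If $f_0(q_k)\neq0$ we may take $\varepsilon_k(h)=(h/f_0)'(q_k)$. We set
\[\varepsilon_k(f)=(\varepsilon_k(f_2),\ldots,\varepsilon_k(f_s))\in\C^r.\]
The projection to the last $r$ coordinates gives an identification
\begin{equation}\label{eq:Kf}
K_f=\{g\in\OO^r\ |\ g(q_k)\cdot\varepsilon_k(f)=0\mbox{ for all }k\}.
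\end{equation}
We call $q_k$ a \emph{cusp} of $f$ if $\varepsilon_k(f)=0$. The cusps are the points where $j(f)$ is not surjective. If there are $m$ of them, then $K_f$ has degree $-(2d-2-m)$.

\subsection{The varieties of curves with marked cusps}
Let $\CC_m$ be the variety of the $(f,p_1,\ldots,p_m)$ such that $f\in A^\circ$ and the $p_k$ are distinct cusps of $f$. Let $\CC_m^\circ$ be the open subset where $f$ has no other cusp.

Assume $2m\leq d$. Given distinct points $p_k$ and lines $L_k$ in the fibres $J_{p_k}$, the space
\begin{equation}\label{eq:Lambda}
\Lambda=\{h\in R_d\ |\ j(h)(p_k)\in L_k\mbox{ for }k=1,\ldots,m\}
\end{equation}
has codimension $m$, by interpolation. The spaces $\Lambda^{s+1}$ form a vector bundle over the irreducible $2m$-dimensional variety of the data $(p_k,L_k)$. At a cusp $j(f)$ has rank one, so $\CC_m$ is identified with the open subset of this bundle where $f\in A^\circ$. Hence
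\begin{equation}\label{eq:dimC}
\CC_m\mbox{ is irreducible of dimension }\dim A-rm.
\end{equation}

\subsection{The space of limits}
Let $\Y$ be the variety of the pairs $(f,K)$ such that $f\in A^\circ$ has at most $d/2$ cusps and $K$ is a modification of $K_f$ at all the cusps. Equivalently, one chooses for every $k$ a line $\ell_k\subset\C^r$ containing $\varepsilon_k(f)$, and sets
\[K=\{g\in\OO^r\ |\ g(q_k)\cdot\ell_k=0\mbox{ for all }k\}.\]
We regard $\Y$ as a locally closed subvariety of the product of $A^\circ$ with the Quot scheme of $\OO^r$. The sheaves $K$ form a family of vector bundles of degree $-(2d-2)$ over $\Y$. The projection $\pi:\Y\to A^\circ$ is proper over its image, which is open. It identifies an open subset of $\Y$ with $M\cap A^\circ$, and there $K=K_f$.

Suppose that the cusps of $f$ are $q_1,\ldots,q_m$, with $2m\leq d$. For a fixed pencil $(f_0,f_1)$ the forms $\varepsilon_1,\ldots,\varepsilon_m$ on $R_d$ are independent. So near $f$ there are holomorphic coordinates $(z,\varepsilon_1,\ldots,\varepsilon_m)$ on $A$, with $\varepsilon_k\in\C^r$. Over this neighbourhood $\Y$ is obtained by blowing up the origin in each factor $\C^r$. Therefore $\Y$ is smooth and irreducible, and $\pi^{-1}(f)=(\PP^{r-1})^m$. At a point of this fibre we have local coordinates $(z,\sigma_k,\ell_k)$, where $\varepsilon_k=\sigma_k\ell_k$ and $\ell_k$ is normalized in an affine chart. The point $q_k$ remains a cusp exactly when $\sigma_k=0$.

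\begin{definition}
Let $(f,K)\in\Y$ and let $\Sigma$ be a set of cusps of $f$. Denote by $K^\Sigma$ the bundle between $K$ and $K_f$ obtained by omitting the conditions at the points of $\Sigma$. We say that $(f,K)$ is \emph{regular along $\Sigma$} if $K^\Sigma$ is balanced.
\end{definition}

\begin{prop}\label{prop:regular}
Let $(f,K)$ be regular along $\Sigma$, and let $\kappa$ be a map inducing the family on $\Y$ near this point, as in Proposition \ref{prop:known}. Then $(\kappa,z,\sigma_1,\ldots,\sigma_m)$ is a submersion at $(f,K)$.
\end{prop}
\begin{proof}
Move the lines $\ell_k$ with $q_k\in\Sigma$ and keep all the other coordinates fixed. It is enough to show that these directions surject onto $H^1(\End K)$. Along them $E=K^\Sigma$ is constant, and $K$ is the modification of $E$ given by arbitrary hyperplanes $H_q\subset E_q$, for $q\in\Sigma$.

Let $\mathcal P$ be the sheaf of the endomorphisms of $E$ preserving each $H_q$. There is an exact sequence
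\[0\to\mathcal P\to\End E\to\bigoplus_{q\in\Sigma}\operatorname{Hom}(H_q,E_q/H_q)\to0.\]
Its last term is the space of the directions under consideration. Up to sign, the Kodaira--Spencer map on it is the connecting map to $H^1\mathcal P$, followed by the map $H^1\mathcal P\to H^1(\End K)$ induced by $\mathcal P\subset\End K$. The first map is surjective because $H^1(\End E)=0$. The second is surjective because $(\End K)/\mathcal P$ is a torsion sheaf.
\end{proof}

\section{The splitting type of a curve with many cusps}
In this section and in the next one, $u$ is an integer such that
\begin{equation}\label{eq:range}
u\geq1,\qquad d\geq100(u+r).
\end{equation}
We set $m_0=2u+r$ if $s\geq8$, and $m_0=6u+25s$ if $s\leq7$. In both cases $2(m_0+u+2)\leq d$. Our aim is to show that a curve with about $m_0$ cusps seldom has a large entry in its type.

\begin{thm}\label{thm:main1}
Let $m_0\leq m\leq m_0+u$. Outside a closed subset of $\CC_m^\circ$ of codimension greater than $u$, the type $b$ of $K_f$ satisfies
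\begin{equation}\label{eq:good}
rb_r\leq2d-2-u.
\end{equation}
\end{thm}
The locus where (\ref{eq:good}) fails is closed, by semicontinuity. We bound its dimension in four steps. The first two treat the case $s\geq8$, and the last two the case $s\leq7$.

\step{Step 1. Relations of the system $\Lambda$.}
For a subspace $W\subseteq R_d$ we denote by $K_W$ the kernel of $W\otimes\OO\to J$.

\begin{lm}\label{lm:Lambda}
If $\Lambda$ is as in (\ref{eq:Lambda}) and $2m\leq d-2$, then $H^1K_\Lambda(2)=0$.
\end{lm}
\begin{proof}
Let $P$ be a form of degree $m$ vanishing at the $p_k$, and set $\Lambda_0=P^2R_{d-2m}\subset\Lambda$. A common factor does not affect the relations. So $K_{\Lambda_0}\cong\OO(-2)^{d-2m-1}$, as for the rational normal curve of degree $d-2m$.

Fix $k$ and choose coordinates $x,y$ with $y(p_k)=0$. By interpolation there is $\eta\in R_{d-3}$ vanishing doubly at the other marked points and such that $j(x^3\eta)(p_k)$ spans $L_k$. Then $xy^2\eta$ and $y^3\eta$ lie in $\Lambda_0$, and
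\[y^3\,j(x^3\eta)-3x^2y\,j(xy^2\eta)+2x^3\,j(y^3\eta)=0.\]
As $k$ varies, the forms $x^3\eta$ give a basis of $\Lambda/\Lambda_0$. Hence $K_\Lambda$ contains a subsheaf $\OO(-2)^{d-2m-1}\oplus\OO(-3)^m$. This subsheaf has the same rank as $K_\Lambda$, and the lemma follows.
\end{proof}

\step{Step 2. The case $s\geq8$.}
Here $r\geq7$ and $2u+r\leq m\leq3u+r$. Define $e$ by $e+1=\lfloor(2d-2-u)/r\rfloor$, so that
\begin{equation}\label{eq:e}
r(e+1)\geq2d-1-u-r,\qquad 2\leq e\leq2d/7.
\end{equation}
Condition (\ref{eq:good}) is equivalent to $H^1K_f(e)=0$. It suffices to bound the codimension of its failure in each fibre $\Lambda^{s+1}$.

Let $J'\subset J$ be the modification defined by the lines $L_k$. Then $h^0J'(e)=2(d+e)-m$. If $f\in\Lambda^{s+1}\cap A^\circ$ has exactly $m$ cusps, the image of $j(f)$ is $J'$. So $H^1K_f(e)\neq0$ if and only if some non-zero linear form $\lambda$ on $H^0J'(e)$ vanishes on all the spaces $R_e\cdot j(f_i)$.

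For such a $\lambda$ consider the bilinear form
\[\Lambda\times R_e\to\C,\qquad(h,g)\mapsto\lambda(g\,j(h)).\]
Let $\rho$ be its rank, and let $W\subseteq\Lambda$ and $G\subseteq R_e$ be its kernels. Then $f$ lies in $W^{s+1}$, which has codimension $(r+2)\rho$ in $\Lambda^{s+1}$. Therefore, if the classes $[\lambda]$ of rank $\rho$ vary in dimension at most $\nu$, the corresponding $f$ form a set of codimension at least $(r+2)\rho-\nu$. We distinguish three cases.

\smallskip
\noindent{\it (a) $\rho=e+1$.} We take $\nu=2(d+e)-m-1$. By (\ref{eq:e}) the codimension is at least
\[r(e+1)-2d+m+3\geq m-u-r+2>u.\]

\noindent{\it (b) $\rho=e$.} Now $G=\langle g\rangle$, and $\lambda$ vanishes on the space $g\,j(\Lambda)$ of dimension $d+1-m$. The class $[g]$ depends on $e$ parameters, so we may take $\nu=d+3e-2$. The codimension is at least
\[(r-1)e-d+2\geq d+1-u-2r-e>u.\]

\noindent{\it (c) $\rho\leq e-1$.} The space $G$ has codimension $\rho$ in $R_e$. So it contains a pencil $\langle g_1,g_2\rangle$ lying in a fixed subspace of dimension $\rho+2$, and such pencils depend on $2\rho$ parameters.

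The sum $g_1j(\Lambda)+g_2j(\Lambda)$ is direct. Indeed, $g_1j(h_1)=g_2j(h_2)$ gives $g_1h_1=g_2h_2$ and $g_1h_1'=g_2h_2'$, hence also $g_1'h_1=g_2'h_2$. Since $g_1/g_2$ is not constant, this forces $h_1=h_2=0$. The form $\lambda$ vanishes on this sum, so we may take $\nu=2\rho+2e+m-3$. The codimension is at least $r\rho-2e-m+3$.

We claim that $3\rho\geq e-1$. As $W$ contains the $f_i$, it generates $J'$, and there is an exact sequence
\[0\to K_W\to K_\Lambda\to\OO^\rho\to0.\]
By Lemma \ref{lm:Lambda}, $h^1K_W(2)\leq3\rho$. On the other hand $\lambda$ vanishes on $R_e\cdot j(W)$, so $H^1K_W(e)\neq0$. Thus $K_W$ has a summand of degree at most $-e-2$, and $h^1K_W(2)\geq e-1$. This proves the claim.

Using the claim, the inequality $r-6\geq r/7$, (\ref{eq:e}) and (\ref{eq:range}), we find
\[r\rho-2e\geq\frac{(r-6)(e+1)-2r}{3}\geq\frac{2d-1-u-r}{21}-r\geq9u+8r.\]
Since $m\leq3u+r$, the codimension is again greater than $u$. This proves the theorem for $s\geq8$.

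\step{Step 3. Relations and ramification.}
For $p\in\PP^1$ let $\Omega_p\subset Gr(s+1,R_d)$ be the Schubert variety of the spaces $W$ whose restriction to the divisor $3p$ has rank at most $2$. It has codimension $r$, and its class $[1^r]$ corresponds to a single column of $r$ boxes. If $p$ is a cusp of $f$ and the $f_i$ are independent, their span lies in $\Omega_p$.

\begin{lm}\label{lm:plucker}
Suppose that $W\in\Omega_p$ for $N$ distinct points $p$, and that $W$ has a non-zero relation of degree $\beta$. Then $\beta\geq N-d+4$.
\end{lm}
\begin{proof}
Let $f$ be a basis of $W$ and let $a$ be the relation. The Wronskian of $f$ is not zero, so there is a least $i\leq s$ with $\varphi=a\cdot f^{(i)}\neq0$, and $i\geq2$. Since $a$ kills the lower derivatives, $\varphi$ is a section of $\OO(\beta+d)\otimes\omega_{\PP^1}^{\,i}=\OO(\beta+d-2i)$. It suffices to show that $\varphi(p)=0$ whenever $W\in\Omega_p$.

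Choose the basis with vanishing orders $\alpha_0<\cdots<\alpha_s$ at $p$. Then $\alpha_2\geq3$, and so $\alpha_i\geq i+1$. Hence $f^{(i)}(p)$ lies in the span $V$ of the first $i$ coordinate vectors. Among the coordinates of $f\wedge f'\wedge\cdots\wedge f^{(i-1)}$, the one given by $f_0,\ldots,f_{i-1}$ has strictly the least order at $p$. So $V$ is the fibre at $p$ of the subbundle generically spanned by $f,\ldots,f^{(i-1)}$. As $a$ kills this subbundle, $\varphi(p)=0$.
\end{proof}

\begin{lm}\label{lm:pieri}
Let $X\subseteq Gr(s+1,R_d)$ be an irreducible closed subvariety, and let $n$ be an integer with $n\geq d-s$ and $\dim X\geq rn$. Then $X$ meets the intersection of any $n$ of the varieties $\Omega_p$.
\end{lm}
\begin{proof}
The class of $X$ is a non-zero combination, with non-negative coefficients, of Schubert classes $[\mu]$. Here $\mu$ is a diagram in the rectangle with $s+1$ rows of length $d-s$, whose complement has $\dim X$ boxes. It suffices to show that $[\mu]\cdot[1^r]^n\neq0$.

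Choose $rn$ boxes of the complement, list them row by row, and distribute them cyclically into $n$ groups. A row has at most $n$ boxes, so each group consists of $r$ boxes in distinct rows. For one group at a time, lengthen the corresponding rows of $\mu$ by one box. After reordering the rows at each stage, we obtain a chain of diagrams in the rectangle, each differing from the previous one by a vertical strip of $r$ boxes. By Pieri's formula the product is not zero.
\end{proof}

\step{Step 4. The case $s\leq7$.}
Here $6u+25s\leq m\leq7u+25s$. Assume that (\ref{eq:good}) fails on an irreducible subvariety $Y\subseteq\CC_m^\circ$ of codimension at most $u$. The linearly dependent $f$ have codimension $d+1-m-s>u$ in each $\Lambda^{s+1}$. So, after shrinking $Y$, we may assume that the $f_i$ are independent on $Y$.

Fix the points $p_1,\ldots,p_m$ of a member of $Y$, and let $Y'$ be a component of the corresponding fibre of $Y$. By (\ref{eq:dimC}), $\dim Y'\geq\dim A-sm-u$. Let $X\subseteq Gr(s+1,R_d)$ be the closure of the set of the spans of the $f\in Y'$. Then
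\[\dim X\geq\delta:=(s+1)(d-s)-sm-u.\]
Set $n=\lfloor\delta/r\rfloor$. By (\ref{eq:range}),
\[sm+u+2s\leq50u+177s\leq200(u+s-1)\leq2d.\]
This says that $\delta\geq r(d-s)$, so $n\geq d-s$. The variety $X$ is contained in each $\Omega_{p_k}$. By Lemma \ref{lm:pieri}, some $W\in X$ lies in $\Omega_p$ for $n$ further points $p$.

Let $b$ be the type of $K_f$ for a general $f\in Y'$. Having a non-zero relation of degree $b_1$ is a closed condition on the Grassmannian, so $W$ has one. Lemma \ref{lm:plucker} gives $b_1\geq m+n-d+4$. Since $rn\geq\delta-r+1$, we obtain
\[rb_1\geq(2d-2-m)-(u+r^2-1).\]
Now $b_r\leq2d-2-m-(r-1)b_1$, and therefore
\[rb_r\leq2d-2-m+(r-1)u+(r-1)^2s\leq2d-2-m+5u+25s\leq2d-2-u.\]
This contradicts the choice of $Y$ and completes the proof of Theorem \ref{thm:main1}.\qed

\section{Degeneration of invariant varieties of small codimension}
Let $Z\subseteq M$ be an irreducible closed subvariety, invariant under $GL(s+1)$. For $f\in Z$ the sections $j(f_i)$ generate $J$. By Kleiman's transversality theorem, two general linear combinations of them have a determinant with simple zeros. Hence $Z$ meets $A^\circ$. We denote by $\widetilde Z$ the closure of $Z\cap A^\circ$ in $\Y$.

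\begin{thm}\label{thm:main2}
Assume (\ref{eq:range}). If $Z$ has codimension at most $u$, then $\widetilde Z$ contains a point which is regular along a set of exactly $u$ cusps.
\end{thm}

\step{Step 1. Acquiring cusps.}
Let $\overline Z$ be the closure of $Z$ in $A$, and take $f\in Z\cap A^\circ$. Scaling the last $r$ coordinates, we see that $(f_0,f_1,0,\ldots,0)\in\overline Z$. All the points $q_k$ are cusps of this element. So the preimage of $\overline Z$ in $\CC_{m_0}$ is not empty, and any component $Y$ of it has codimension at most $u$.

Let $m\geq m_0$ be the number of cusps of a general member of $Y$. By (\ref{eq:dimC}), the image of $\CC_{m_0+u+1}$ in $\CC_{m_0}$ has codimension at least $r(u+1)$. Hence $m\leq m_0+u$. Marking the additional cusps, we obtain a subvariety of $\CC_m^\circ$ of dimension
\[\dim Y\geq\dim\CC_{m_0}-u\geq\dim\CC_m-u.\]
By Theorem \ref{thm:main1}, there exists $f\in\overline Z\cap A^\circ$ with exactly $m$ cusps such that the type of $K_f$ satisfies (\ref{eq:good}). We fix this $f$.

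\step{Step 2. Most of the limit directions are general.}
By properness, $\widetilde Z$ meets $\pi^{-1}(f)=(\PP^{r-1})^m$. Let $\Gamma$ be a component of the intersection. Since $\Y$ is smooth, $\Gamma$ has codimension at most $u$ in $(\PP^{r-1})^m$.

Let $c_k$ be the codimension of the image of $\Gamma$ in the product of the first $k$ factors. Then $0=c_0\leq c_1\leq\cdots\leq c_m\leq u$, so $c_k=c_{k-1}$ for at least $m-u$ indices $k$. For such an index, the affine coordinates of $\ell_k$ are algebraically independent on $\Gamma$ over the field generated by the coordinates of $\ell_1,\ldots,\ell_{k-1}$. Hence $\Gamma$ maps onto the product of $m-u$ of the factors.

Let $\Sigma$ be the set of the remaining $u$ cusps. For a general $(f,K)\in\Gamma$, the bundle $K^\Sigma$ is then a general modification of $K_f$ at the $m-u$ cusps outside $\Sigma$.

\step{Step 3. Balancing.}
Being balanced is an open condition, so it remains to find one balanced modification of $K_f$ at these $m-u$ points. We modify at one point at a time, choosing the hyperplane so as to increase a smallest entry of the type by one. The final entries have sum $2d-2-u$.

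An entry that has been increased exceeds the final minimum by at most one. So the final type is balanced if one of its largest entries has been increased. Otherwise its largest entry is an entry of the type of $K_f$. By (\ref{eq:good}) this is at most the final average, and then all the final entries are equal. This proves Theorem \ref{thm:main2}.\qed

\begin{cor}\label{cor:KS}
Assume (\ref{eq:range}). The Kodaira--Spencer map $T_fM\to H^1(\End\N_f)$ is surjective outside a closed subset of $M$ of codimension greater than $u$.
\end{cor}
\begin{proof}
The locus where the map is not surjective is closed and invariant under the connected group $GL(s+1)$, so its components are invariant. Suppose that one of them, $Z$, has codimension at most $u$. By Theorem \ref{thm:main2} and Proposition \ref{prop:regular}, the Kodaira--Spencer map of the family on $\Y$ is surjective at a point of $\widetilde Z$. Then it is surjective in a neighbourhood of that point, and so at some point of $Z$, a contradiction.
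\end{proof}

\section{Varieties of rational curves with given normal bundle}
We can now prove the main result of this article.

\begin{thm}\label{thm:main3}
Let $s\geq3$, and let $b=(b_1\leq\cdots\leq b_{s-1})$ be a sequence of integers such that
\[\sum b_i=2d-2,\qquad d\geq100\,(u(b)+s).\]
Then the following facts hold for the variety $M(b)$ of the immersions $f:\PP^1\to\PP^s$ of degree $d$ with $\N_f\cong\bigoplus\OO(d+b_i)$.
\begin{enumerate}
\item $M(b)$ is non-empty and irreducible, of codimension $u(b)$ in $M$.
\item The closure of $M(b)$ in $M$ is the union of the $M(a)$ with $a\preceq b$.
\item $M(b)$ is a normal local complete intersection.
\item A general $f\in M(b)$ is an embedding.
\end{enumerate}
\end{thm}

One has $u(b)\geq\sum_k(b_k-b_1-1)=2d-2-r(b_1+1)$. So the hypothesis implies $b_1\geq2$, and $M(b)\neq\emptyset$ by Proposition \ref{prop:known}. If $u(b)=0$, then $M(b)$ is open and the theorem is clear. From now on we assume $u(b)\geq1$ and choose
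\begin{equation}\label{eq:choice}
u\in\{u(b),u(b)+1\}\quad\mbox{such that}\quad 2d-2-u\not\equiv1\pmod r.
\end{equation}
Both possible values satisfy (\ref{eq:range}). The congruence will be needed only in Step 5. We consider the set
\[\B=\{(f,K)\in\Y\ |\ f\mbox{ has exactly }u\mbox{ cusps, }K_f\mbox{ is balanced, }K\cong K_b\}.\]
Every point of $\B$ is regular along the set of all its cusps.

\step{Step 1. The set $\B$ is irreducible, if it is not empty.}
Let $\CC'\subseteq\CC_u^\circ$ be the open subset where $K_f$ is balanced. Over a point $(f,p_1,\ldots,p_u)\in\CC'$ consider the bundles $E\supset K_b$ with $E/K_b\cong\bigoplus\C_{p_k}$. They form a fibre bundle over $\CC'$ with fibre $(\PP^{r-1})^u$. Let $\mathcal E$ be the open subset where $E$ is balanced. By (\ref{eq:dimC}), it is irreducible.

On $\mathcal E$ the bundles $E$ and $K_f$ are balanced of the same rank and degree, so $\dim\operatorname{Hom}(E,K_f)=r^2$. Hence the isomorphisms $E\to K_f$ form an open subset of a vector bundle over $\mathcal E$. Such an isomorphism sends $K_b$ to a subsheaf $K\subset K_f$ with $(f,K)\in\B$, and every point of $\B$ arises in this way. Thus $\B$ is the image of an irreducible variety.

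\step{Step 2. Every component specializes to $\B$.}
Let $Z$ be a component of $M(\preceq b)$. It is invariant under $GL(s+1)$ and has codimension at most $u(b)\leq u$. Since $M\cap A^\circ$ is open in $\Y$, the variety $\widetilde Z$ is a component of $\Y(\preceq b)$. By Theorem \ref{thm:main2}, it contains a point which is regular along a set $\Sigma$ of $u$ cusps.

By Proposition \ref{prop:regular}, a neighbourhood of this point in $\Y$ has the form $D\times\Delta$. Here $\kappa$ is the first projection, and $\Delta$ is a polydisc having $z,\sigma_1,\ldots,\sigma_m$ among its coordinates. In this neighbourhood
\[\Y(\preceq b)=D(\preceq b)\times\Delta.\]
So $\widetilde Z$ contains $D_1\times\Delta$ as a local component, for some component $D_1$ of $D(\preceq b)$. By Proposition \ref{prop:known}, $Z$ has codimension exactly $u(b)$ and its general point has type $b$.

Now take a nearby point of $D_1\times\Delta$ of type $b$, with $\sigma_k=0$ for $q_k\in\Sigma$ and $\sigma_k\neq0$ for the other indices. There the curve has exactly $u$ cusps. Its bundle $K_f$ is a small deformation of $K^\Sigma$, and so is balanced. Hence $\widetilde Z$ meets $\B$.

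\step{Step 3. Uniqueness of the component.}
At a point of $\B$ the map $\kappa$ is a submersion and $D(\preceq b)=\{0\}$. So $\Y(\preceq b)$ is smooth at every point of $\B$. Being irreducible, $\B$ is contained in one component of $\Y(\preceq b)$ and meets no other. By Step 2, $M(\preceq b)$ has a single component $Z$, and $\B\subset\widetilde Z$. The set $M(b)$ is open and dense in $Z$. This proves (1) and (2).

\step{Step 4. Normality.}
Near any of its points, $M(b)$ is the support of the scheme $\kappa^{-1}(0)$, which is defined by $u(b)$ equations. By (1) this scheme is a complete intersection. By Corollary \ref{cor:KS}, applied with the value $u(b)+1$, it is smooth outside a subset of codimension at least $2$. By Serre's criterion it is reduced and normal. This proves (3).

\step{Step 5. Embeddings.}
Near a point of $\B$, the set $\B$ is defined by $\kappa=0$ and $\sigma_1=\cdots=\sigma_u=0$. By Proposition \ref{prop:regular}, it maps onto an open set in the space of the coordinates $z$. So we can choose $(f,K)\in\B$ with $f$ general in $\CC_u$.

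Such an $f$ is injective. Indeed, fix $(f_0,f_1)$ and the $u$ cusps. The pairs of distinct points identified by $(f_0:f_1)$ form a one-dimensional family. By interpolation, identifying a given pair imposes $r\geq2$ independent linear conditions on $(f_2,\ldots,f_s)$.

Consider a cusp $q_k$, and assume $f_0(q_k)\neq0$, changing the basis of the pencil if necessary. For $f$ and for all nearby curves, choose a local coordinate $\tau$, depending holomorphically on the curve, such that
\[f_1/f_0=c+\tau^2,\qquad(f_2,\ldots,f_s)/f_0=\gamma_0+\gamma_1\tau+\gamma_2\tau^2+\gamma_3\tau^3+\cdots.\]
The vector $\gamma_1$ is $\varepsilon_k$ up to a non-zero scalar. By interpolation, $\gamma_3\neq0$ for our general $f$. Two distinct points near $q_k$ with the same image must be $\tau$ and $-\tau$, with $\gamma_1+\gamma_3\tau^2+O(\tau^4)=0$. Therefore, if $\ell_k\neq[\gamma_3]$, the immersions close to $(f,K)$ in $\Y$ are injective in a fixed neighbourhood of $q_k$.

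The connected group $\operatorname{Aut}(K_f)$ acts on the possible modifications $K$ and preserves their type. Write $K_f^\ast=\OO(\beta+1)^t\oplus\OO(\beta)^{r-t}$ with $0\leq t<r$. By (\ref{eq:choice}) we have $t\neq1$, so the group has no fixed point in the projectivization of any fibre of $K_f^\ast$. After applying a general automorphism we may thus assume $\ell_k\neq[\gamma_3]$ at every cusp.

Since $f$ is injective, and is an immersion away from the cusps, all the immersions close to $(f,K)$ in $\Y$ are now embeddings. As $(f,K)\in\B\subset\widetilde Z$, some of them lie in $M(b)$. This proves (4) and completes the proof of Theorem \ref{thm:main3}.\qed

\section{Concluding remarks}
Let $b$ be as in Theorem \ref{thm:main3}. Passing to the images of the embeddings, we see that the smooth rational curves of degree $d$ in $\PP^s$ with normal bundle $\bigoplus\OO(d+b_i)$ form a non-empty irreducible subvariety of the Hilbert scheme, of dimension
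\[(s+1)d+s-3-u(b).\]
In the language of \cite{AR1}, the vertices $T=\langle f_0,\ldots,f_s\rangle^\perp$ with $f\in M(b)$ form an irreducible $PGL(2)$-invariant subvariety of $Gr(d-s,S^dU)$ of codimension $u(b)$.

Corollary \ref{cor:KS} also gives a bound for the types outside this range. Where the Kodaira--Spencer map is surjective, $M(b)$ has codimension $u(b)$. Hence, if $d\geq100s$, every component of every $M(b)$ has codimension at least
\[\min\big(u(b),\ \lfloor d/100\rfloor-s+2\big).\]

Since $u(b)\leq r^2(b_r-b_1)/4$, Theorem \ref{thm:main3} applies to all the types with $r^2(b_r-b_1)\leq d/25-4s$. For fixed $s$ and $d\to\infty$, these are a positive proportion of the types that occur.

\step{Example.}
Let $s=6$, $d=5k+1$ and $b=(2k-2,2k-1,2k,2k+1,2k+2)$. Then $u(b)=10$. For $d\geq1600$ the smooth rational curves with this normal bundle form an irreducible family of dimension $7d-7$.

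\step{Remark.}
Let $s\geq5$ and $d\geq2s-3$, and let $b_1=b_2=2$ with the remaining entries balanced. Then $u(b)=4d-6s+6$, and $M(b)$ has exactly two components \cite[\S4.1]{CR}. So, for each $s\geq5$, a bound on $u(b)$ that ensures irreducibility can grow at most linearly with $d$.

\subsection{Future developments.}
The constant $100$ is not optimal, and the best constant is not determined here. The method does not decide whether the varieties of Theorem \ref{thm:main3} are rational, or unirational, as the strata of \cite{AR1} are. Finally, the example of \cite{AR2} and the one in the preceding remark both satisfy $b_r\geq2b_1$. It would be interesting to know whether $M(b)$ is irreducible whenever $b_r<2b_1$.

\end{document}
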